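\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mN}{\mathcal{N}}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Construction of a Partially Regular Solution to the Landau-Lifshitz-Gilbert Equation in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ko. For every finite energy map from $\R^2$ into a compact surface in $\R^3$, the Landau-Lifshitz-Gilbert equation has a global weak solution that is smooth off a set of locally finite $2$-dimensional parabolic Hausdorff measure. The solution is shown to be smooth at all but finitely many times. The proof uses one Fourier truncation and integral estimates over the whole plane. It needs no local energy inequality, no approximation of the data by smooth maps into the target, and no parabolic existence or regularity theory.
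\end{abstract}

\section{Introduction}

In the Landau-Lifshitz model of a ferromagnet, the magnetization $u$ is a unit vector field. It precesses about an effective field and, through Gilbert's damping, relaxes towards it. If only the exchange energy $\int|\nabla u|^2$ is kept, the effective field is $\Delta u$. The resulting equation still makes sense when the sphere is replaced by a compact smooth surface $\mN\subset\R^3$ with unit normal $\nu$. For $\alpha>0$, the Landau-Lifshitz-Gilbert equation (LLG) is
\begin{equation}\label{llg}
\partial_t u=\nu(u)\wedge\Delta u-\alpha\,\nu(u)\wedge(\nu(u)\wedge\Delta u),\qquad u(\cdot,0)=f .
\end{equation}
For smooth maps into $\mN$ it is equivalent to
\begin{equation}\label{weak}
\partial_t u=\partial_i\big(\alpha\,\partial_i u+\nu(u)\wedge\partial_i u\big)-\partial_i(\nu(u))\wedge\partial_i u+\alpha\big(\partial_i(\nu(u))\cdot\partial_i u\big)\nu(u),
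\end{equation}
with summation over $i=1,2$.

Let $H^1(\R^2,\mN)$ be the set of maps $f:\R^2\to\mN$ with $\nabla f\in L^2$. No limit at infinity is assumed. A \emph{global weak solution} is a map $u:\R^2\times[0,\infty)\to\mN$ with
\[
\nabla u\in L^\infty(0,\infty;L^2),\qquad \partial_tu\in L^2(0,\infty;L^2),\qquad u-f\in C([0,\infty);L^2),
\]
which satisfies $u(0)=f$ and solves (\ref{weak}) in the sense of distributions. We prove the following.

\begin{theorem}\label{main}
For every $f\in H^1(\R^2,\mN)$, problem (\ref{llg}) has a global weak solution that is smooth for $t>0$ off a closed set of locally finite $2$-dimensional Hausdorff measure in the parabolic metric.

More precisely, $\|\nabla u(t)\|_{L^2}$ is nonincreasing, and $u$ is smooth on
\[
\R^2\times\big((0,\infty)\setminus\{T_1,\dots,T_K\}\big),\qquad K\le\epsilon^{-2}\|\nabla f\|_{L^2}^2,
\]
where $\epsilon>0$ depends only on $\alpha$ and $\mN$.
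\end{theorem}

The first assertion is the main theorem of Ko \cite{ko}. Her proof uses finite differences, kernel estimates for discrete heat and Schr\"odinger operators, a moving frame, a local small energy regularity lemma and a covering argument. For the sphere, weak solutions were constructed by Alouges and Soyeur \cite{as}, and partially regular ones by Guo and Hong \cite{gh} and Harpes \cite{harpes}.

The closest work is that of Li and Zhao \cite{lz}. Like \cite{gh}, it follows Struwe's treatment of the harmonic map heat flow \cite{struwe}. It covers maps from $\R^2$ into compact K\"ahler manifolds, hence into $\mN$. It also shows that there are only finitely many singular \emph{points} and finds a bubble at each. These finer statements are not part of Ko's theorem and are not reproved here.

Struwe's method starts from an existence theorem for smooth data and the density of smooth maps into the target. It then controls concentration by local energy inequalities and a localized interpolation inequality, and \cite{lz} adds an estimate near spatial infinity. In that method the local analysis is needed even to start the flow from $H^1$ data and to count the singular times. The proof below uses none of these tools. It rests on three observations.
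\begin{itemize}
\item[(i)] A time slice $\R^2\times\{T\}$ has locally finite $2$-dimensional parabolic measure. So it is enough to bound the number of singular times.
\item[(ii)] A Fourier truncation solves the equation directly for $H^1$ data. If $\|\nabla(f-g)\|_{L^2}\le\epsilon$ for a band-limited map $g$, which need not take values in $\mN$, then the existence time depends only on $g$. One differential inequality gives smoothness to all orders.
\item[(iii)] The energy lost at a time $T$ equals $\lim_{t\uparrow T}\|\nabla u(t)-\nabla u(T)\|_{L^2}^2$. If this is less than $\epsilon^2$, then a single $g$ serves for all $t$ near $T$, and (ii) continues the solution past $T$.
\end{itemize}

Several ideas are borrowed. Restarting after a fixed loss of energy, and uniqueness by Ladyzhenskaya's inequality, come from \cite{struwe}. Solving in the ambient space and recovering the constraint afterwards goes back to Eells and Sampson \cite{es}. The truncation is Friedrichs' method, used for smooth data in a related problem in \cite{ww}. Splitting critical data into a regular part and a small part is standard for the Navier-Stokes equations \cite{bcd}; see \cite{kl} for geometric flows. Observation (iii) is analogous to the criterion of Kozono and Sohr \cite{ks}, by which a small jump in a critical norm implies regularity for Navier-Stokes. For the sphere, Chung and Han \cite{ch} prove an $H^2$ estimate like the case $k=2$ of Lemma \ref{high}, and continuation criteria in terms of $\|\nabla u\|_{L^4}$ and its high frequency part. No result of these papers is assumed. Apart from textbook analysis and geometry, we quote only the Gagliardo-Nirenberg inequality.

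Section \ref{setting} extends the equation to $\R^3$-valued maps and proves two estimates for it. Section \ref{local} solves the extended equation for a short time. Section \ref{global} returns to LLG and proves Theorem \ref{main}.

\section{The Extended Setting}\label{setting}

\subsection{Notation and Definitions}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $(\cdot,\cdot)$ for the $L^2$ inner product, and $H^\infty=\bigcap_kH^k$. The array of all ordered spatial derivatives of order $k$ is $\nabla^ku$, so that $\|\nabla^{k-1}\Delta u\|_2=\|\nabla^{k+1}u\|_2$ by Plancherel's theorem. Constants $C$ depend only on $\alpha$, $\mN$ and their subscripts.

Let $S_N$ be the orthogonal projection of $L^2$ onto the functions whose Fourier transform is supported in $|\xi|\le N$. A map $g:\R^2\to\R^3$ is \emph{band-limited} if it is bounded and $\nabla g\in S_NL^2$ for some $N$. In particular $\nabla g\in H^\infty$. For every $v\in H^1(\R^2,\mN)$,
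\begin{equation}\label{approx}
\begin{gathered}
\text{there are band-limited maps $g$ with $v-g\in H^1$}\\
\text{and $\|\nabla(v-g)\|_2$ arbitrarily small.}
\end{gathered}
\end{equation}
Indeed, let $\phi$ be a Schwartz function with $\int\phi=1$ and compactly supported Fourier transform. Take $g=v*\delta^{-2}\phi(\cdot/\delta)$ with $\delta$ small. Then $v-g\in L^2$, because $\|v-v(\cdot-y)\|_2\le|y|\,\|\nabla v\|_2$.

\subsection{Basic Inequalities}

The Gagliardo-Nirenberg inequality \cite{nirenberg} in the plane states that
\begin{equation}\label{gn}
\|\nabla^lV\|_p\le C_{k,l,p,q}\|V\|_q^{1-\theta}\|\nabla^kV\|_2^{\theta},\qquad \frac2p=l-\theta(k-1)+\frac{2(1-\theta)}q,
\end{equation}
for $V\in H^k$, $0\le l<k$, $2\le p,q<\infty$ and $l/k\le\theta<1$. A special case is Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|V\|_4^2\le C\|V\|_2\|\nabla V\|_2 .
\end{equation}

\begin{prop}
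Let $\eta>0$. If $0\le U\in L^4$ and $z\in H^1$, then
\begin{equation}\label{absorb}
\int\big(U|z||\nabla z|+U^2|z|^2\big)\le\eta\|\nabla z\|_2^2+C_\eta\|U\|_4^4\|z\|_2^2 .
\end{equation}
If $1\le j\le k$ and $\nabla u\in H^k$, then
\begin{equation}\label{interp}
\int|\nabla^ju|^{2(k+1)/j}\le\eta\|\nabla^{k+1}u\|_2^2+C_{k,\eta}\|\nabla u\|_4^{4k}.
\end{equation}
\end{prop}

\begin{proof}
The left side of (\ref{absorb}) is at most $\frac\eta2\|\nabla z\|_2^2+C_\eta\|U\|_4^2\|z\|_4^2$. Now apply (\ref{lady}) and Young's inequality.

For (\ref{interp}), use (\ref{gn}) with $V=\nabla u$, $l=j-1$, $q=4$ and $p=2(k+1)/j>2$. This gives $\theta=(4k/p-1)/(2k-1)$, which is an increasing affine function of $j$. It is nonnegative at $j=1$ and equals $1$ at $j=k+1$, so $(j-1)/k\le\theta<1$. Put $\sigma=p\theta/2=(4k-p)/(4k-2)$. Then $0\le\sigma<1$ and $p(1-\theta)=4k(1-\sigma)$. Hence
\[
\int|\nabla^ju|^p\le C_k\big(\|\nabla u\|_4^{4k}\big)^{1-\sigma}\big(\|\nabla^{k+1}u\|_2^2\big)^{\sigma},
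\]
and Young's inequality completes the proof.
\end{proof}

\subsection{Extending the Equation}

We may assume that $\mN$ is connected. Indeed, a locally constant function on $\mN$ composed with $f$ has zero gradient, so $f$ takes its values in one component.

By the Jordan-Brouwer theorem, the signed distance $d$ to $\mN$ is defined on all of $\R^3$. It is smooth on some set $\{|d|<2\delta\}$, and we choose its sign so that $\nabla d=\nu$ on $\mN$. Let $\chi$ be smooth, odd and nondecreasing, with $\chi(s)=s$ near $0$ and $\chi$ constant on $[\delta,\infty)$. Set
\[
\rho=\chi(d),\qquad n=\nabla\rho .
\]
Then $\rho$ and all its derivatives are bounded, $\rho^{-1}(0)=\mN$, and $n=\nu$ on $\mN$. We have $|n|=1$ on a neighborhood of $\mN$, and $|\rho|$ is bounded below outside it. Therefore
\begin{equation}\label{unit}
\big||n|^2-1\big|\le C|\rho|\quad\text{on }\R^3 .
\end{equation}

For maps $u$ into $\R^3$, define $\lambda(u)=\partial_i(n(u))\cdot\partial_iu$ and $B(u)\xi=\alpha\xi+n(u)\wedge\xi$. The extended equation is
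\begin{equation}\label{ext}
\partial_tu=F(u):=B(u)\Delta u+\alpha\lambda(u)\,n(u).
\end{equation}
For maps into $\mN$ this is (\ref{weak}), and so it is LLG. Its essential feature is
\begin{equation}\label{coercive}
B(u)\xi\cdot\xi=\alpha|\xi|^2 .
\end{equation}
Since $|\lambda(u)|\le C|\nabla u|^2$, inequality (\ref{lady}) gives
\begin{equation}\label{Fbound}
\|F(u)\|_2\le C(1+\|\nabla u\|_2)\|\Delta u\|_2 .
\end{equation}

A \emph{strong solution} on $[0,T]$ with initial value $f$ is a map $u$ that satisfies (\ref{ext}) almost everywhere, together with
\[
u-f\in H^1(0,T;L^2),\qquad u(0)=f,\qquad \sup_t\|\nabla u\|_2^2+\int_0^T\|\nabla^2u\|_2^2\,dt<\infty .
\]
By (\ref{lady}), a strong solution has $\int_0^T\|\nabla u\|_4^4\,dt<\infty$.

\subsection{Two Estimates}

\begin{lemma}\label{low}
If $\nabla u,\nabla v\in H^1$ and $u-v\in L^2$, then
\[
(F(u)-F(v),u-v)\le C\big(\|\nabla u\|_4^4+\|\nabla v\|_4^4\big)\|u-v\|_2^2 .
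\]
\end{lemma}

\begin{proof}
Write $F(u)=\partial_i(B(u)\partial_iu)+Q(u)(\nabla u,\nabla u)$, where $Q$ is a bilinear form with bounded Lipschitz coefficients. Let $z=u-v$ and $U=|\nabla u|+|\nabla v|$. Then
\begin{align*}
|B(u)\partial_iu-B(v)\partial_iv-B(u)\partial_iz|&\le CU|z|,\\
|Q(u)(\nabla u,\nabla u)-Q(v)(\nabla v,\nabla v)|&\le C(U|\nabla z|+U^2|z|).
\end{align*}
Integrating by parts and using (\ref{coercive}), we get
\[
(F(u)-F(v),z)\le-\alpha\|\nabla z\|_2^2+C\int\big(U|z||\nabla z|+U^2|z|^2\big).
\]
Now apply (\ref{absorb}).
\end{proof}

\begin{lemma}\label{high}
If $\nabla u\in H^\infty$, then $F(u)\in H^\infty$, and for every $k\ge1$,
\[
2(\nabla^kF(u),\nabla^ku)\le-\alpha\|\nabla^{k+1}u\|_2^2+C_k\|\nabla u\|_4^{4k}.
\]
\end{lemma}

\begin{proof}
Let $r=\nabla^{k-1}F(u)-B(u)\nabla^{k-1}\Delta u$. By the product and chain rules, $r$ is a finite sum of terms bounded by $C_k|\nabla^{j_1}u|\cdots|\nabla^{j_m}u|$, where $1\le j_l\le k$ and $j_1+\dots+j_m=k+1$. The arithmetic-geometric mean inequality with weights $j_l/(k+1)$ gives
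\[
|r|^2\le C_k\sum_{j=1}^k|\nabla^ju|^{2(k+1)/j}.
\]
By (\ref{interp}), $r\in L^2$. As $k$ is arbitrary, $F(u)\in H^\infty$. Integrating by parts once and using (\ref{coercive}), we get
\[
2(\nabla^kF(u),\nabla^ku)=-2(\nabla^{k-1}F(u),\nabla^{k-1}\Delta u)\le-\tfrac{3\alpha}2\|\nabla^{k+1}u\|_2^2+\tfrac2\alpha\|r\|_2^2 .
\]
Now apply (\ref{interp}) with $\eta$ small.
\end{proof}

\section{A Smooth Solution for Data near a Band-Limited Map}\label{local}

\begin{theorem}\label{short}
There is $\epsilon>0$, depending only on $\alpha$ and $\mN$, such that for each band-limited $g$ there is a time $\tau(g)>0$ with the following property. If
\[
f-g\in H^1,\qquad\|\nabla(f-g)\|_2\le\epsilon,
\]
then (\ref{ext}) has a strong solution on $[0,\tau(g)]$ with initial value $f$, and it is smooth for $t>0$.

Moreover, any two strong solutions with the same initial value agree on their common interval.
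\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{low} and Gronwall's inequality. For existence, take $N$ so large that $\nabla g\in S_NL^2$. Let $u^N=g+w^N$, where
\begin{equation}\label{ode}
\partial_tw^N=S_NF(g+w^N),\qquad w^N(0)=S_N(f-g).
\end{equation}
On $S_NL^2$, the $L^2$ norm controls the $L^2$ and $L^\infty$ norms of all derivatives. Thus (\ref{ode}) is an ordinary differential equation in $S_NL^2$ whose right side is Lipschitz on bounded sets. It has a $C^1$ solution for as long as $\|w^N\|_2$ stays bounded. Below, $A$ and $A_k$ denote constants that may depend on $g$, but not on $N$ or $t$.

\subsubsection*{Step 1: A Uniform Existence Time}

Write $w=w^N$. We have $F(u^N)=B(u^N)\Delta w+r$ with $|r|\le C(|\Delta g|+|\nabla g|^2+|\nabla w|^2)$. Since $S_N\Delta w=\Delta w$, (\ref{coercive}) gives
\[
\frac d{dt}\|\nabla w\|_2^2=-2(F(u^N),\Delta w)\le-\alpha\|\Delta w\|_2^2+\alpha^{-1}\|r\|_2^2 .
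\]
By (\ref{lady}), there is $C_0=C_0(\alpha,\mN)>0$ such that
\[
\frac d{dt}\|\nabla w\|_2^2+\big(\alpha-C_0\|\nabla w\|_2^2\big)\|\Delta w\|_2^2\le G:=C_0\big(\|\Delta g\|_2^2+\|\nabla g\|_4^4\big).
\]
Set $\epsilon^2=\alpha/(8C_0)$ and $\tau=\tau(g)=\epsilon^2/(1+G)$. As long as $t\le\tau$ and $\|\nabla w\|_2\le2\epsilon$,
\[
\|\nabla w(t)\|_2^2+\frac\alpha2\int_0^t\|\Delta w\|_2^2\le\epsilon^2+Gt\le2\epsilon^2 .
\]
So $\|\nabla w\|_2$ cannot reach $2\epsilon$ by time $\tau$. By (\ref{Fbound}), $\int_0^t\|\partial_tw\|_2^2\le A$, so $\|w\|_2$ stays bounded. Hence $w$ exists on $[0,\tau]$, and by (\ref{lady}) and (\ref{Fbound}),
\begin{equation}\label{bounds}
\sup_{[0,\tau]}\|\nabla u^N\|_2^2+\int_0^\tau\Big(\|\nabla^2u^N\|_2^2+\|\nabla u^N\|_4^4+\|F(u^N)\|_2^2\Big)dt\le A .
\end{equation}

\subsubsection*{Step 2: Bounds on Higher Derivatives}

Let $y_k=\|\nabla^ku^N\|_2^2$ for $k\ge1$. Since $\nabla^ku^N\in S_NL^2$, we have $y_k'=2(\nabla^kF(u^N),\nabla^ku^N)$. Lemma \ref{high} gives
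\begin{equation}\label{yk}
y_k'+\alpha y_{k+1}\le C_k\|\nabla u^N\|_4^{4k}.
\end{equation}
By (\ref{lady}) and (\ref{bounds}), $\|\nabla u^N\|_4^4\le Ay_2$. The case $k=2$ of (\ref{yk}) therefore yields
\[
(ty_2)'\le y_2+Ay_2\cdot(ty_2).
\]
As $\int_0^\tau y_2\le A$, Gronwall's inequality gives $ty_2\le A$. Thus $t\|\nabla u^N\|_4^4\le A$. Multiplying (\ref{yk}) by $t^k$, we obtain
\[
(t^ky_k)'+\alpha t^ky_{k+1}\le kt^{k-1}y_k+A_k .
\]
Starting from $\int_0^\tau y_1\le A$, induction on $k$ gives
\begin{equation}\label{smooth}
\sup_{[0,\tau]}t^ky_k+\int_0^\tau t^ky_{k+1}\,dt\le A_k\qquad\text{for all }k\ge1 .
\end{equation}

\subsubsection*{Step 3: Convergence of the Approximations}

Let $M\ge N$ and $z=w^M-w^N$. Then $S_Mz=z$ and $z-S_Nz=(1-S_N)w^M$, so
\[
\frac12\frac d{dt}\|z\|_2^2=(F(u^M)-F(u^N),z)+\big(F(u^N),(1-S_N)w^M\big).
\]
The last term is at most $N^{-2}\|F(u^N)\|_2\|\Delta w^M\|_2$, whose integral over $[0,\tau]$ is at most $AN^{-2}$. Lemma \ref{low}, (\ref{bounds}) and Gronwall's inequality give
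\[
\sup_{[0,\tau]}\|z\|_2^2\le A\big(\|(1-S_N)(f-g)\|_2^2+N^{-2}\big).
\]
Thus $w^N$ converges in $C([0,\tau];L^2)$ to some $w$ with $w(0)=f-g$. By interpolation with (\ref{smooth}), it also converges in $C([\delta,\tau];H^k)$ for all $k$ and all $\delta>0$.

Put $u=g+w$. Then $F(u^N)\to F(u)$ in $C([\delta,\tau];L^2)$, and so $S_NF(u^N)\to F(u)$ in $L^2(\delta,\tau;L^2)$. Hence $\partial_tu=F(u)$ for $t>0$. The bound (\ref{bounds}) holds for $u$ by Fatou's lemma, so $u$ is a strong solution. All spatial derivatives of $u$ are continuous for $t>0$, and the equation expresses the time derivatives in terms of them. Therefore $u$ is smooth for $t>0$.
\end{proof}

\section{LLG}\label{global}

\subsection{The Constraint and the Energy}

\begin{lemma}\label{constraint}
Let $u$ be a strong solution of (\ref{ext}) on $[0,T]$, smooth for $t>0$, with initial value $f\in H^1(\R^2,\mN)$. Then $u$ takes values in $\mN$, solves (\ref{llg}), and satisfies
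\begin{equation}\label{energy}
\|\nabla u(t)\|_2^2+\frac{2\alpha}{1+\alpha^2}\int_0^t\|\partial_tu\|_2^2=\|\nabla f\|_2^2,\qquad0\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\rho(u)$. Since $\rho(f)=0$, we have $|h|\le C|u-f|$. Hence $h\in H^1(0,T;L^2)$ with $h(0)=0$, and $h(t)\in H^2$ for almost every $t$. By the chain rule and (\ref{ext}),
\[
\partial_th=\alpha\,n(u)\cdot\Delta u+\alpha|n(u)|^2\lambda(u),\qquad\Delta h=n(u)\cdot\Delta u+\lambda(u).
\]
So (\ref{unit}) gives $|\partial_th-\alpha\Delta h|\le C|\nabla u|^2|h|$. Multiply by $h$, integrate, and use (\ref{absorb}) with $U=|\nabla u|$ to get
\[
\frac d{dt}\|h\|_2^2\le C\|\nabla u\|_4^4\|h\|_2^2 .
\]
By Gronwall's inequality, $h=0$. Thus $u$ takes values in $\mN$ and solves (\ref{llg}).

Let $\xi$ be the tangential part of $\Delta u$. Then $\partial_tu=\alpha\xi+\nu(u)\wedge\xi$, and so
\[
\partial_tu\cdot\Delta u=\alpha|\xi|^2=\frac\alpha{1+\alpha^2}|\partial_tu|^2 .
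\]
The map $t\mapsto S_N\nabla u(t)\in L^2$ is absolutely continuous on $[0,T]$, which gives
\[
\|S_N\nabla u(t)\|_2^2-\|S_N\nabla f\|_2^2=-2\int_0^t(\partial_tu,S_N\Delta u).
\]
Letting $N\to\infty$ proves (\ref{energy}).
\end{proof}

\subsection{Proof of the Main Result}

Let $f\in H^1(\R^2,\mN)$. By (\ref{approx}) and Theorem \ref{short}, there is a strong solution with initial value $f$ on some interval $[0,T']$, smooth for $t>0$. Let $T\in(0,\infty]$ be the supremum of all such $T'$. By uniqueness these solutions define one map $u$ on $[0,T)$, the \emph{maximal solution}. By Lemma \ref{constraint}, it solves LLG and satisfies (\ref{energy}) for $t<T$.

\begin{lemma}\label{drop}
If $T<\infty$, there is $u(T)\in H^1(\R^2,\mN)$ such that $\|u(t)-u(T)\|_2\to0$ as $t\uparrow T$, and
\[
\|\nabla u(T)\|_2^2\le\lim_{t\uparrow T}\|\nabla u(t)\|_2^2-\epsilon^2 .
\]
\end{lemma}

\begin{proof}
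By (\ref{energy}), $\partial_tu\in L^2(0,T;L^2)$. So $u(t)-f$ has a limit $u(T)-f$ in $L^2$, and $u(T)$ takes values in $\mN$ almost everywhere. The norms $\|\nabla u(t)\|_2$ are nonincreasing, so they are bounded and converge. It follows that $\nabla u(t)\rightharpoonup\nabla u(T)$ weakly in $L^2$. Expanding the square gives
\[
D^2:=\lim_{t\uparrow T}\|\nabla u(t)-\nabla u(T)\|_2^2=\lim_{t\uparrow T}\|\nabla u(t)\|_2^2-\|\nabla u(T)\|_2^2 .
\]

Suppose that $0\le D<\epsilon$. By (\ref{approx}), choose a band-limited $g$ with $u(T)-g\in H^1$ and $\|\nabla(u(T)-g)\|_2<\epsilon-D$. For all $s<T$ close enough to $T$,
\[
u(s)-g\in H^1,\qquad\|\nabla(u(s)-g)\|_2\le\epsilon,\qquad s+\tau(g)>T .
\]
Fix such an $s$. Theorem \ref{short} gives a strong solution on $[s,s+\tau(g)]$ that starts from $u(s)$ and is smooth for $t>s$. By uniqueness it agrees with $u$ on $[s,T)$. It therefore extends $u$ beyond $T$ as a strong solution, smooth for $t>0$. This contradicts the definition of $T$. Hence $D\ge\epsilon$.
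\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the maximal solution starting from $f$. If it ends at a finite time $T_1$, continue with the maximal solution starting from $u(T_1)$, and repeat. By (\ref{energy}) and Lemma \ref{drop}, $\|\nabla u\|_2^2$ is nonincreasing and falls by at least $\epsilon^2$ at each restart. So there are only $K\le\epsilon^{-2}\|\nabla f\|_2^2$ restarts, at times $T_1<\dots<T_K$, and the last solution exists for all later times.

The resulting map $u$ is a smooth solution of LLG for $t>0$ off the closed set
\[
\Sigma=\R^2\times\{T_1,\dots,T_K\}.
\]
Since $u-f\in C([0,\infty);L^2)$, there is no jump at any $T_l$. The distributional derivative $\partial_tu$ therefore equals the piecewise one, which lies in $L^2(0,\infty;L^2)$ by (\ref{energy}). At each positive time other than the $T_l$, multiply (\ref{weak}) by a test function and integrate the divergence term by parts in $x$. Every resulting term is integrable in $t$, because $\nabla u\in L^\infty(0,\infty;L^2)$. Integrating in $t$ shows that $u$ is a global weak solution.

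Finally, the parabolic metric $|x-y|+|t-s|^{1/2}$ restricts to the Euclidean metric on each time slice. So the $2$-dimensional parabolic Hausdorff measure of $\Sigma\cap\{|x|\le R\}$ is at most $CKR^2$, which is finite.
\end{proof}

The bound on $K$ also gives the small energy result of \cite{ko}.

\begin{corollary}
If $f\in H^1(\R^2,\mN)$ and $\|\nabla f\|_2<\epsilon$, then (\ref{llg}) has a global solution that is smooth for all $t>0$.
\end{corollary}

\end{document}
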